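# A short proof of the weak coupling asymptotics for planar Schrödinger operators with measure potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kondej and Lotoreichik proved that, for a compactly supported Kato-class measure $\mu$ on $\mathbb R^2$ and small $\alpha>0$, the operator $-\Delta-\alpha\mu$ has exactly one discrete eigenvalue. They also found the asymptotics of this eigenvalue, including the constant prefactor, and of its eigenfunction. We give a short, self-contained proof that uses neither the Birman–Schwinger principle nor perturbation theory. We write $\int|f|^2d\mu$ as a squared mean plus a variance and insert two test functions into the eigenvalue equation. The same argument shows that the Kato condition can be replaced by form boundedness, and compact support by a logarithmic moment condition.

## 1. Introduction

### 1.1. The theorem

Let $\mu$ be a positive Radon measure on $\mathbb R^2$ with mass $m=\mu(\mathbb R^2)\in(0,\infty)$. It belongs to the *generalized Kato class* if
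$$\lim_{\varepsilon\to0}\ \sup_x\int_{|x-y|<\varepsilon}\big|\ln|x-y|\big|\,d\mu(y)=0 .$$
We use this condition only through the standard inequality that is needed to define the operator:
$$\|\varphi\|_{L^2(\mu)}\le T\|\varphi\|_{H^1}\qquad\text{for all Schwartz functions }\varphi. \tag{T}$$
See [3], or the Appendix for a short proof. By (T), restriction extends to a bounded map $H^1(\mathbb R^2)\to L^2(\mu)$, which we omit from the notation. For $\alpha T^2<1$ the form
$$t_\alpha[f]=\int|\nabla f|^2dx-\alpha\int|f|^2d\mu,\qquad f\in H^1(\mathbb R^2),$$
is closed and bounded below. Let $H_\alpha$ be the associated self-adjoint operator in $L^2(\mathbb R^2)$. We write $K_0$ for the Macdonald function and $\gamma=0.577\ldots$ for Euler's constant.

**Theorem 1.** *Let $\mu$ have compact support and belong to the generalized Kato class, or merely satisfy* (T). *Then the following hold as $\alpha\to0+$.*

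(i) *For small $\alpha$ we have $\sigma(H_\alpha)=\{\lambda(\alpha)\}\cup[0,\infty)$, where $\lambda(\alpha)=-k_\alpha^2<0$ is a simple eigenvalue. In particular $\sharp\sigma_{\rm d}(H_\alpha)=1$.*

(ii) *The eigenvalue satisfies*
$$\lambda(\alpha)=-\big(C_\mu+O(\alpha)\big)\,e^{-4\pi/(\alpha m)},\qquad C_\mu=4\exp\Big(-2\gamma-\frac2{m^2}\iint\ln|x-y|\,d\mu(x)\,d\mu(y)\Big)\in(0,\infty).$$

(iii) *There is a corresponding eigenfunction $f_\alpha$ such that, in the norm of $L^2(\mathbb R^2)$,*
$$f_\alpha=\frac{k_\alpha}{2\pi}\int K_0(k_\alpha|\cdot-y|)\,d\mu(y)+O\Big(\frac1{|\ln k_\alpha|}\Big).$$
*The norm of the first summand tends to $m/(2\sqrt\pi)$.*

For Kato-class measures, and with $o(1)$ in place of $O(\alpha)$, this is the main theorem of Kondej and Lotoreichik [7], apart from one sign that has to be corrected. The arXiv version of [7] has $+2\gamma$ in $C_\mu$, because it quotes the expansion $K_0(r)=-\ln(r/2)-\gamma+o(1)$ with $+\gamma$. Our sign agrees with the formula for ordinary potentials in [1, Theorem 1.1].

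### 1.2. Previous results and proofs

Simon [10] proved existence, uniqueness and exponential smallness of the eigenvalue for ordinary potentials. Patil [8] derived the prefactor formally. Three methods of proof are available.

1. **Perturbation of spectral projections.** The proof in [7] is the only one I know of the full statement for measures. It uses the Birman–Schwinger principle for measures and the stability of the essential spectrum, both from [3]. It then develops a non-analytic perturbation theory, proves continuity and strict monotonicity of an eigenvalue branch, and analyses a second operator family for the eigenfunction.

2. **Simon's rank-one reduction.** One splits the Birman–Schwinger operator into a rank-one part and a remainder, estimates the norm of the remainder, and inverts by a Neumann series. One then solves an implicit scalar equation and shows that its root is unique. This is the most economical earlier route to the prefactor that I know. Behrndt, Holzmann, Siegl and Weber [1] use it to obtain (ii), with error $O(\alpha)$, for a class of potentials in $L^1\cap L^{1+\eta}$, including complex ones. Behrndt, Siegl and Weber [2] use it to obtain the leading term of $\ln|\lambda|$ under weaker integrability assumptions.

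3. **Variational methods.** Frank, Morozov and Vugalter [5] (for radial problems) and Ekholm, Frank and Kovařík [4] (for the $p$-Laplacian) avoid the Birman–Schwinger principle. Their results give the leading term of $\ln|\lambda|$, but not the prefactor.

### 1.3. What is new

The main contribution is the proof. One identity, (8) below, is tested with two functions. The first gives the eigenfunction asymptotics, and the second gives the eigenvalue together with its prefactor.

No operator on $L^2(\mu)$ is expanded or inverted. No compactness argument or theorem on essential spectra is needed, and we never have to show that an implicit equation has a unique root. The only inputs are the Riesz representation theorem, the spectral theorem, the Fourier transform and two textbook formulas for $K_0$.

Three ideas have clear precedents. Separating the mean is the quadratic-form counterpart of Simon's rank-one splitting. Bounding the number of negative eigenvalues by a Poincaré inequality on a subspace of finite codimension is standard; see [6, 9]. An energy estimate for the difference between the eigenfunction and a model solution also appears in [5].

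Theorem 1 is also more general than the result of [7]. For example, the density $|x|^{-2}(\ln|x|)^{-2}\mathbf 1_{\{|x|<1/2\}}$ is not in the Kato class, but it satisfies (T) by the logarithmic Hardy inequality.

Section 2 contains the whole proof. Section 3 gives two by-products: an exponentially small error in (iii), and the extension to non-compact supports that was left open in [7].

## 2. Proof of Theorem 1

Replacing $(\alpha,\mu)$ by $(\alpha m,\mu/m)$ does not change the operator, and it only rescales $f_\alpha$. So **assume $m=1$**, and let $\operatorname{supp}\mu\subset\{|x|\le R\}$.

### Notation

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb R^2)$, and add a subscript $\mu$ for $L^2(\mu)$. Inner products are linear in the first entry. The Fourier transform is $\hat f(p)=\int e^{-ipx}f(x)\,dx$, so $|\hat\mu|\le1=\hat\mu(0)$.

The Green function of $-\Delta+k^2$, $k>0$, is
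$$G_k(x)=\frac{K_0(k|x|)}{2\pi}=\int_0^\infty e^{-tk^2}\,\frac{e^{-|x|^2/4t}}{4\pi t}\,dt,\qquad \hat G_k(p)=\frac1{|p|^2+k^2}; \tag{1}$$
see [11, 10.32.10]. By [11, 10.31.2], $K_0(r)=\ln(2/r)-\gamma+O(r^2|\ln r|)$ as $r\to0$. Since $K_0$ is bounded on $[1,\infty)$, it follows that
$$|K_0(r)-\ln(2/r)+\gamma|\le C\ln(1+r)\qquad\text{for all }r>0. \tag{2}$$

For $f\in H^1$ define its mean, its centred part and its standard deviation with respect to $\mu$:
$$Mf=\int f\,d\mu,\qquad f^\circ=f-Mf,\qquad s(f)=\|f^\circ\|_\mu=\min_{c\in\mathbb C}\|f-c\|_\mu .$$
Then $s$ is a seminorm, and
$$(\varphi,f)_\mu=M\varphi\,\overline{Mf}+(\varphi^\circ,f^\circ)_\mu. \tag{3}$$

### Step 1. The model function

For $k>0$, equip $H^1$ with the inner product $\langle\varphi,f\rangle_k=(\nabla\varphi,\nabla f)+k^2(\varphi,f)$ and the norm $\|\cdot\|_k$. By (T) the functional $M$ is bounded, so there is $u_k\in H^1$ with
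$$\langle\varphi,u_k\rangle_k=M\varphi\qquad\text{for all }\varphi\in H^1. \tag{4}$$
Thus $(-\Delta+k^2)u_k=\mu$, which means that $\hat u_k=\hat\mu/(|p|^2+k^2)$ and $u_k=G_k*\mu$. The first summand in (iii) is therefore $k_\alpha u_{k_\alpha}$. Put
$$\ell(k):=Mu_k=\|u_k\|_k^2=\frac1{4\pi^2}\int\frac{|\hat\mu(p)|^2}{|p|^2+k^2}\,dp=\iint G_k(x-y)\,d\mu(x)\,d\mu(y).$$
For the last equality, apply Fourier inversion to each Gaussian in (1) and integrate in $t$ by Tonelli's theorem.

The function $\ell$ is finite and decreasing. Its finiteness and (2) show that $\ln|x-y|$ is $\mu\otimes\mu$-integrable, so $0<C_\mu<\infty$. Integrating (2) with $r=k|x-y|\le2Rk$ gives
$$4\pi\ell(k)=\ln(C_\mu/k^2)+O(k). \tag{5}$$
Also, by the substitution $p=kq$ and dominated convergence,
$$\|ku_k\|^2=\frac1{4\pi^2}\int\frac{|\hat\mu(kq)|^2}{(1+|q|^2)^2}\,dq\ \longrightarrow\ \frac1{4\pi}\qquad(k\to0). \tag{6}$$

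### Step 2. Two variance bounds

*There are constants $A,B$ such that*
$$s(f)\le A\|\nabla f\|\quad\text{for all }f\in H^1,\qquad\qquad s(u_k)\le B\quad\text{for all }k>0. \tag{7}$$

Split $f=f_<+f_>$ into its frequencies $|p|\le1$ and $|p|>1$. The function $f_<$ lies in $H^2$. Its image in $L^2(\mu)$ is therefore its pointwise restriction, because convergence in $H^2$ implies uniform convergence. By (T), Fourier inversion and the bound $|e^{ipx}-1|\le R|p|$ on $\operatorname{supp}\mu$,
$$s(f)\le\|f_>\|_\mu+\|f_<-f_<(0)\|_\mu\le T\|f_>\|_{H^1}+R\int_{|p|\le1}|p|\,|\hat f(p)|\,dp .$$
For general $f$ we have $\|f_>\|_{H^1}\le\sqrt2\,\|\nabla f\|$, and the integral is at most $C\|\nabla f\|$ by Cauchy–Schwarz. This proves the first bound.

For $f=u_k$ we have $|\hat u_k|\le2|\hat u_1|$ on $|p|>1$, so $\|f_>\|_{H^1}\le2\|u_1\|_{H^1}$. The integral is at most $\int_{|p|\le1}|p|^{-1}dp=2\pi$. This proves the second bound.

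From now on $\alpha T^2<1$ and $\alpha A^2\le\frac12$.

### Step 3. Exactly one eigenvalue

By (3),
$$t_\alpha[f]=\|\nabla f\|^2-\alpha s(f)^2-\alpha|Mf|^2 .$$
By (7), $t_\alpha\ge0$ on the hyperplane $\{Mf=0\}$. Hence the spectral subspace of $H_\alpha$ for $(-\infty,0)$ has dimension at most one. It is not zero, because by (5)
$$t_\alpha[u_k]\le\ell(k)-\alpha\ell(k)^2<0\qquad\text{for small }k.$$
So the negative spectrum consists of one simple eigenvalue.

For $E\ge0$, take a Weyl sequence for $-\Delta$ at $E$ consisting of $C_c^\infty$ functions, and translate each term off $\operatorname{supp}\mu$. The result is a Weyl sequence for $H_\alpha$. Thus $[0,\infty)\subset\sigma(H_\alpha)$, and (i) is proved.

### Step 4. Two test functions

Write $k=k_\alpha$ and $u=u_k$, and let $f$ be an eigenfunction. Since $t_\alpha[f]<0$, we have $Mf\ne0$. Normalize $f$ by $Mf=1/\alpha$.

The eigenvalue equation is $\langle\varphi,f\rangle_k=\alpha(\varphi,f)_\mu$. By (3) and (4) it becomes
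$$\boxed{\ \langle\varphi,f-u\rangle_k=\alpha\,(\varphi^\circ,f^\circ)_\mu\qquad\text{for all }\varphi\in H^1.\ } \tag{8}$$

*Take $\varphi=f-u$.* Cauchy–Schwarz and (7) give $\|f-u\|_k\le\alpha A\,s(f)$. Therefore
$$s(f)\le s(u)+A\|f-u\|_k\le s(u)+\tfrac12s(f).$$
So $s(f)\le2s(u)$, and
$$\|kf-ku\|\le\|f-u\|_k\le2\alpha A\,s(u). \tag{9}$$

*Take $\varphi=u$.* By (4), the left side of (8) equals $1/\alpha-\ell(k)$. Hence
$$|1/\alpha-\ell(k)|\le\alpha\,s(u)s(f)\le2\alpha\,s(u)^2. \tag{10}$$

Since $s(u)\le B$, the right sides of (9) and (10) are $O(\alpha)$. By (10), $\ell(k_\alpha)\to\infty$, and so $k_\alpha\to0$ because $\ell$ is finite and decreasing. Now (5) and (10) give
$$\ln k_\alpha^2=-\frac{4\pi}\alpha+\ln C_\mu+O(\alpha+k_\alpha).$$
In particular $\alpha|\ln k_\alpha|\to2\pi$ and $k_\alpha=O(\alpha)$. Exponentiating proves (ii). With $f_\alpha=k_\alpha f$, statement (iii) is (9) together with (6). $\qquad\blacksquare$

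## 3. Two by-products

This section is not needed for Theorem 1. In the proofs we keep the normalization $m=1$.

**Proposition 2.** *The error in Theorem 1(iii) is in fact $O(k_\alpha\sqrt\alpha)$.*

*Proof.* Identity (8) says that $(-\Delta+k^2)(f-u)=\alpha f^\circ\mu$. Since $\int f^\circ d\mu=0$,
$$\big|\widehat{f^\circ\mu}(p)\big|=\Big|\int(e^{-ipx}-1)f^\circ\,d\mu\Big|\le2B\min(2,R|p|).$$
By Plancherel's theorem,
$$\|f-u\|^2\le C\alpha^2\int\frac{\min(1,|p|^2)}{(|p|^2+k^2)^2}\,dp=O(\alpha^2|\ln k|)=O(\alpha).$$
Multiplying by $k^2$ gives the claim. $\blacksquare$

The concluding remarks of [7] raise the problem of removing the compact support assumption. For ordinary potentials, [1] allows non-compact support, and [2] remarks that the prefactor can be derived under a logarithmic moment condition. The next theorem treats measures. Put $w(x)=\ln(2+|x|)$.

**Theorem 3.** *Let $\mu\neq0$ be a finite positive measure that satisfies* (T), *for instance one in the generalized Kato class.*

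(a) *If $\int w\,d\mu<\infty$, then the conclusions of Theorem 1 hold with error $o(1)$ in* (ii) *and error $o(\sqrt\alpha)$ in* (iii).

(b) *If $\int w^2d\mu<\infty$, then they hold exactly as stated.*

*Proof.* Compact support was used in three places: in (5), in (7), and for the Weyl sequence. Put $L=\ln(2+1/k)$.

*The expansion (5).* We have $\ln(1+k|x-y|)\le\ln(1+k|x|)+\ln(1+k|y|)$. So (2) again gives $0<C_\mu<\infty$, and for $k\le1$ the error in (5) is at most
$$C\int\ln(1+k|x|)\,d\mu\le C\sqrt k+C\int_{|x|>k^{-1/2}}w\,d\mu .$$
As $k\to0$, this is $o(1)$ in case (a). It is $O(1/L)$ in case (b), because $w\ge L/2$ on the last domain of integration.

*The bounds (7).* The high-frequency estimates are unchanged. For low frequencies use
$$|f_<(x)-f_<(0)|\le\int_{|p|\le1}\min(2,|p||x|)\,|\hat f(p)|\,dp$$
together with the following bounds, which are immediate in polar coordinates:
$$\int_{|p|\le1}\frac{\min(2,|p||x|)^j}{|p|^2}\,dp\le Cw(x)\quad(j=1,2),\qquad\int_{|p|\le1}\frac{dp}{|p|^2+k^2}\le CL .$$
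For general $f$, Cauchy–Schwarz gives $|f_<(x)-f_<(0)|^2\le Cw(x)\|\nabla f\|^2$. So the first bound in (7) still holds. For $f=u_k$ we obtain
$$s(u_k)^2\le C+C\int\min(w,L)^2\,d\mu .$$
In case (b) this is bounded. In case (a) it is bounded for $k$ away from $0$. As $k\to0$ it is $o(L)$ by dominated convergence, since $\min(w,L)^2/L\le w$.

*The inclusion $[0,\infty)\subset\sigma(H_\alpha)$.* Fix $q\in\mathbb R^2$ and $\chi\in C_c^\infty$ with $\|\chi\|=1$, and put $\varphi_n(x)=n^{-1}e^{iqx}\chi(x/n)$. Then $\|\varphi_n\|=1$, $\|(-\Delta-|q|^2)\varphi_n\|\to0$ and $\|\varphi_n\|_\mu\to0$. If $|q|^2\notin\sigma(H_\alpha)$, the functions $\psi_n=(H_\alpha-|q|^2)^{-1}\varphi_n$ are bounded in $H^1$. This gives the contradiction
$$1=\big(\varphi_n,(H_\alpha-|q|^2)\psi_n\big)=\big((-\Delta-|q|^2)\varphi_n,\psi_n\big)-\alpha(\varphi_n,\psi_n)_\mu\to0 .$$

Consequently (i), (6), (9) and (10) hold as before. Both $\ell(k)$ and $s(u_k)$ are bounded for $k$ away from $0$, so (10) forces $k_\alpha\to0$. At $k=k_\alpha$, (10) then gives $1/\alpha=L/(2\pi)+o(L)$, that is, $\alpha L\to2\pi$. Hence $\alpha s(u)^2$ and the error in (5) are $o(1)$ in case (a), and $O(\alpha)$ in case (b). Inserting these bounds in (9) and (10) finishes the proof. $\blacksquare$

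## Appendix. Finite Kato-class measures satisfy (T)

This fact is standard [3]. The Kato condition, the finiteness of $\mu$ and the behaviour of $K_0$ give
$$S:=\sup_x\int G_1(x-y)\,d\mu(y)<\infty .$$
Let $\varphi$ be a Schwartz function and put $\nu=\varphi\mu$. Use the Gaussian representation (1) as in Step 1, and then $2ab\le a^2+b^2$:
$$\frac1{4\pi^2}\int\frac{|\hat\nu(p)|^2}{1+|p|^2}\,dp\le\iint G_1(x-y)\,|\varphi(x)|\,|\varphi(y)|\,d\mu(x)\,d\mu(y)\le S\|\varphi\|_\mu^2 .$$
By Fourier inversion and Cauchy–Schwarz,
$$\|\varphi\|_\mu^2=\frac1{4\pi^2}\int\overline{\hat\varphi}\,\hat\nu\,dp\le\sqrt S\,\|\varphi\|_{H^1}\|\varphi\|_\mu .$$
So (T) holds with $T=\sqrt S$. $\blacksquare$
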